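\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}{Setup}
\newtheorem*{MAIN}{Main Theorem}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\dR}{\mathbb R}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dK}{\mathbb K}
\newcommand{\dB}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\s}{\subseteq}
\newcommand{\rest}{\mathbin\upharpoonright}
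\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dom}{dom}

\title[An $\omega$-strongly measurable supercompact]{The first supercompact cardinal can be $\omega$-strongly measurable in HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from a supercompact cardinal with an inaccessible above it, we build a model of the HOD hypothesis in which the $\omega$-club filter on the first supercompact cardinal $\kappa$ measures every ordinal definable set. Moreover, $\kappa$ is HOD-supercompact. Thus HOD is a weak extender model for the supercompactness of $\kappa$, and yet $\kappa$ is $\omega$-strongly measurable in HOD. An $\omega$-strongly measurable cardinal strictly above a supercompact would refute the HOD conjecture. The proof rests on a uniqueness theorem for Solovay-like submodels of supercompact Radin extensions.
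\end{abstract}

\maketitle

\section{Introduction}

How well does the inner model $\HOD$ of hereditarily ordinal definable sets approximate the universe? Woodin found that sufficiently strong large cardinals leave room for only two answers.

\begin{theorem*}[Woodin's HOD Dichotomy \cite{Woo}]
If $\delta$ is extendible, then exactly one of the following holds:
\begin{enumerate}
\item $\HOD$ is a weak extender model for the supercompactness of $\delta$;
\item every regular $\lambda\geq\delta$ is $\omega$-strongly measurable in $\HOD$.
\end{enumerate}
\end{theorem*}

A regular cardinal $\lambda$ is \emph{$\omega$-strongly measurable in $\HOD$} if, for some $\eta$ with $(2^\eta)^{\HOD}<\lambda$, the set $\{\alpha<\lambda\mid \mathrm{cf}(\alpha)=\omega\}$ has no partition in $\HOD$ into $\eta$ sets that are stationary in $V$. The \emph{HOD hypothesis} says that a proper class of regular cardinals lack this property. The \emph{HOD conjecture} says that the hypothesis is provable from a supercompact cardinal (in another version, from an extendible one).

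Goldberg \cite{Gol} showed that a strongly compact cardinal already yields a dichotomy. In particular, under the HOD hypothesis no regular cardinal \emph{above} a strongly compact cardinal is $\omega$-strongly measurable in $\HOD$. This draws a line, and recent work has approached it from two directions.

One direction produces $\omega$-strongly measurable cardinals. Ben-Neria and Hayut \cite{BH} obtained the property at all successors of regular cardinals. Blue, Larson and Sargsyan \cite{BLS} obtained it at all uncountable regular cardinals, by forcing over a Nairian model. Their model has no Woodin cardinals, let alone supercompact ones.

The other direction keeps a supercompact cardinal $\kappa$ and asks how badly $\HOD$ can behave up to $\kappa$. Goldberg and Poveda \cite{GOP} showed that, under the HOD hypothesis, $\kappa$ can carry a club of cardinals that are regular in $\HOD$. Jakob, Kaplan and Poveda \cite{JKP} achieved this with $\kappa$ being $\HOD$-supercompact, so that the first alternative of the dichotomy holds at $\kappa$. Such a club is a consequence of $\omega$-strong measurability, but it puts no bound on the number of ordinal definable stationary sets. So the question on the line itself remained.

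\begin{question*}
Under the HOD hypothesis, can a supercompact cardinal be $\omega$-strongly measurable in $\HOD$? Can a $\HOD$-supercompact one?
\end{question*}

Both answers are positive.

\begin{MAIN}
Suppose that $\kappa$ is supercompact and that there is an inaccessible cardinal above $\kappa$. Then there is a (class) generic extension satisfying ZFC in which:
\begin{enumerate}
\item the HOD hypothesis holds;
\item $\kappa$ is $\HOD$-supercompact, and is the first strongly compact cardinal;
\item every ordinal definable subset of $\kappa$ contains or is disjoint from an $\omega$-club.
\end{enumerate}
In particular, $\HOD$ is a weak extender model for the supercompactness of $\kappa$, and $\kappa$ is $\omega$-strongly measurable in $\HOD$.
\end{MAIN}

Hence the first alternative of the dichotomy can hold for $\kappa$ while the conclusion of the second holds at $\kappa$. For an extendible cardinal this is impossible. We know of no earlier model, obtained from the traditional large cardinal axioms, in which even a measurable cardinal is $\omega$-strongly measurable in $\HOD$. The theorem does not refute the HOD conjecture: that would require an $\omega$-strongly measurable cardinal above $\kappa$.

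The construction starts from supercompact Radin forcing \cite{FW,CFG}, which was also used in \cite{GOP}. There the points of the generic club are far from indiscernible, since each of them carries a system of measures that the extension remembers. We make the extension forget. At each point $\beta$ we keep only the bounded pieces of the generic object. If $\beta$ has countable cofinality, what survives is an analogue of Solovay's model, and our main technical result (Theorem~\ref{thm:change}) says that it hardly depends on the measures at $\beta$. This makes the points of countable cofinality indiscernible on a club. The resulting model does not satisfy choice, which we then restore by a homogeneous iteration. Unlike the forcing of \cite{JKP}, ours collapses cardinals.

Several ingredients have a history. Using all the bounded pieces of a supercompact Prikry-type generic below an inaccessible goes back to Cummings, Friedman, Magidor, Rinot and Sinapova \cite{AIM} and to Gitik and Merimovich \cite{GM}. The analogy with Solovay's model is developed in \cite{DPT}. Our back-and-forth follows the pattern of the usual one for the L\'evy collapse. Lemma~\ref{lem:labels} is a form of the weak projection argument of \cite{FW,CFG}. The iteration that restores choice is modelled on Woodin's \cite[Theorem~226]{Woo}; see also \cite{BLS}.

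Section~\ref{sec:prelim} collects the preliminaries. Section~\ref{sec:pieces} studies the pieces of a Radin generic, and Section~\ref{sec:change} proves the uniqueness theorem. In Section~\ref{sec:club} we analyze the club filter. In Section~\ref{sec:final} we restore choice, preserve $\HOD$-supercompactness and complete the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notations and conventions}
We write $q\leq p$ when $q$ is stronger than $p$. An \emph{$\omega$-club} is an unbounded set closed under suprema of increasing $\omega$-sequences. The symbol $V$ denotes the ground model, and is available as a predicate in its extensions.

We often compare different generic objects, and for this we regard $V$ as countable. Each statement we make of the form ``there is a generic such that\dots'' is $\Sigma^1_1$ in codes for its parameters. It is therefore absolute to collapse extensions, and can be expressed in any model containing those parameters.

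\subsection{HOD}
A cardinal $\kappa$ is \emph{$\HOD$-supercompact} if for every strong limit $\lambda$ there is an elementary $j\colon V\to M$ with critical point $\kappa$ such that $j(\kappa)>\lambda$, ${}^\lambda M\s M$ and $\HOD^M\cap V_\lambda=\HOD\cap V_\lambda$.

\begin{fact}\label{fact:HOD}
Assume the HOD hypothesis.
\begin{enumerate}
\item \textup{(Woodin \cite[Theorem~193]{Woo})} If $\kappa$ is $\HOD$-supercompact, then $\HOD$ is a weak extender model for the supercompactness of $\kappa$.
\item \textup{(Goldberg \cite{Gol})} Every singular cardinal above a strongly compact cardinal is singular in $\HOD$.
\end{enumerate}
\end{fact}

The axiom $V=\mathrm{gHOD}$ says that every set is ordinal definable in every set-generic extension. It can be forced together with GCH by class forcing that preserves a given supercompact cardinal and the inaccessibles \cite{BT}. Under this axiom we well-order sets first by the least $V_\theta$ in which they are ordinal definable, and then by their least definition there.

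\subsection{Supercompact Radin forcing}
Fix a cardinal $\kappa$ with an inaccessible above it. For inaccessible $\beta\leq\kappa$, let $\Omega_\beta$ be the least inaccessible above $\beta$. We use the forcing of \cite{FW,CFG}, except that a point carries a filter and not the sequence of ultrafilters that generates it.

\begin{definition}
We define the following by recursion on inaccessible $\beta\leq\kappa$.
\begin{enumerate}
\item $O_\beta$ is the set of pairs $a=(x_a,w_a)$ such that $w_a=(\kappa_a,F_a)$ is a label at $\kappa_a$, $\Omega_{\kappa_a}<\beta$, $x_a\s\Omega_\beta$, $x_a\cap\beta=\kappa_a$ and $\otp(x_a)=\Omega_{\kappa_a}$. Write $b\prec a$ if $x_b\s x_a$ and $\Omega_{\kappa_b}<\kappa_a$. The increasing enumeration of $x_a$ induces a bijection $\pi_a\colon O_{\kappa_a}\to\{b\mid b\prec a\}$. For $B\s O_\beta$, put $B_a=\pi_a^{-1}[B]$.
\item A $\beta$-complete ultrafilter on $O_\beta$ is \emph{normal} if it contains each set $\{a\mid b\prec a\}$, and every $f$ with $f(a)\in\cP_{\kappa_a}(x_a)\times V_{\kappa_a}$ almost everywhere is constant almost everywhere.
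\item A \emph{label at $\beta$} is a pair $(\beta,F)$ for which there are normal ultrafilters $\langle U_\xi\mid\xi<\ell\rangle$ as follows. Let $F_0=\cP(O_\beta)$ and $F_\xi=\bigcap_{\zeta<\xi}U_\zeta$ for $\xi>0$. Then $F=F_\ell$, and for all $\xi<\ell$ and $B\s O_\beta$,
\begin{equation}\label{eq:coh}
B\in F_\xi\iff\{a\mid B_a\in F_a\}\in U_\xi.
\end{equation}
\end{enumerate}
\end{definition}

We allow $\ell=0$, in which case $F$ is improper. Terms with $F_{\xi+1}=F_\xi$ can be deleted from the sequence, so being a label is absolute to sufficiently closed inner models. By normality, every assignment $a\mapsto B(a)\s O_{\kappa_a}$ is $U_\xi$-almost everywhere of the form $a\mapsto B_a$.

Let $v=(\beta,F)$ be a label. A condition in $\dR_v$ is a pair $p=(s,A)$ where the \emph{stem} $s$ is a finite $\prec$-chain, $A\in F$ is disjoint from $s$, each element of $A$ is comparable with each element of $s$, and $A_a\in F_a$ for $a\in s$. The stem cuts $A$ into \emph{blocks}. We put $(s',A')\leq(s,A)$ if $s\s s'\s s\cup A$ and $A'\s A$, and write $\leq^*$ if moreover $s'=s$. If $a\in s\cup A$ and $A_a\in F_a$, then $p_a=(s_a,A_a)$ is a condition in $\dR_{w_a}$, and $p^\frown a$ is the weakest extension of $p$ with $a$ in its stem.

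The union $X$ of the stems in a generic filter is a $\prec$-chain. The filter consists of the conditions $(s,A)$ with $s\s X\s s\cup A$. We call $X$ \emph{$v$-generic} and say that it \emph{satisfies} those conditions. Its \emph{points} are the members of $C(X)=\{\kappa_a\mid a\in X\}$. The usual density arguments give:
\begin{enumerate}
\item[(R1)] $C(X)$ is closed below $\beta$. If $F$ is proper, every set in $F$ contains a final segment of $X$, and every $F$-positive set meets $X$ cofinally. If $F$ is improper, $X$ is empty or has a last element.
\item[(R2)] If $a\in X$ and $\gamma=\kappa_a$, then $X_a$, also written $X_\gamma$, is $w_a$-generic, and $X^{>\gamma}=\{b\in X\mid a\prec b\}$ is $v$-generic. Below a condition with $a$ in its stem, $\dR_v$ is the corresponding product.
\end{enumerate}
We include the standard proof of the Prikry property.

\begin{lemma}
Every $p\in\dR_v$ has a $\leq^*$-extension deciding a given sentence $\varphi$.
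\end{lemma}
\begin{proof}
We argue by induction on $\beta$. Let $p=(s,A)$. A \emph{lower part} is an extension of $p$ with its top block deleted. Call it \emph{positive} if together with some top block it forces $\varphi$. By normality we can shrink the top block of $A$ so that, for each positive $t$, the elements of $A$ above $t$ form such a block.

Let $E$ be the set of $a$ such that $t$, followed by some block $B(a)$ and by $a$, is positive. We claim that $t$ is positive if $E$ is $F$-positive. Take $\xi$ with $E\in U_\xi$. Take $B\in F_\xi$ and $E'\in U_\xi$ such that $E'\s E$ and, for $a\in E'$, $B_a\in F_a$ and $B_a\s B(a)_a$. Discarding elements by recursion, we may assume that $B_c\in F_c$ for all $c\in B$. By \eqref{eq:coh}, the set $E''=\{b\mid E'_b\text{ is $F_b$-positive}\}$ lies in $U_\zeta$ for all $\zeta>\xi$. So the elements of $A\cap(B\cup E'\cup E'')$ above $t$ form a top block for $t$.

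In any extension of this condition, let $b$ be the first stem element above $t$ that is not in $B$. If $b\in E'$, put $a=b$. Otherwise add some $a\in E'$ from the block just below $b$, or from the top block if there is no such $b$. Then shrink the blocks between $t$ and $a$ into $B$. The result forces $\varphi$, which proves the claim.

By normality, shrink $A$ again so that no $a\in A$ above $t$ belongs to $E$ unless $E$ is $F$-positive. Do all of this for $\neg\varphi$ as well. Now any extension deciding $\varphi$ can be stripped, one at a time, of the stem elements that it adds above $s$. If $s=\emptyset$ we are done. Otherwise apply the induction hypothesis below the last element of $s$.
\end{proof}

Since the filter of a label at $\gamma$ is $\gamma$-complete, we obtain:
\begin{enumerate}
\item[(R3)] Suppose that $\delta\leq\beta$ is inaccessible and all points of $X$ are at least $\delta$. Then $X$ is generic over every extension of $V$ by a poset of size less than $\delta$, and adds no sets of rank less than $\delta$ to it.
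\item[(R4)] (Gluing.) If $Y$ is $w_a$-generic and $X$ is $v$-generic with all its elements above $a$, then $\pi_a[Y]\cup\{a\}\cup X$ is $v$-generic.
\end{enumerate}

\section{Pieces of a Radin generic}\label{sec:pieces}

Throughout this section $v=(\beta,F)$ is a label, $\Omega=\Omega_\beta$, and $d,e$ denote finite subsets of $[\beta,\Omega)$.

\begin{definition}
For $a\in O_\beta$, let $\lambda_e(a)$ be the largest element of $e\cup\{\beta\}$ below $\sup x_a$. The \emph{$e$-trace} of $a$ is
\[a|e=(\lambda_e(a),\,x_a\cap\lambda_e(a),\,w_a).\]
For $B\s O_\beta$ put $B|e=\{a|e\mid a\in B\}$. If $X$ is $v$-generic, $X|e$ is a \emph{piece} of $X$ and $V[X|e]$ is a \emph{piece model}. We let $\cS(X)$ be the family of subsets of $(V_\Omega)^V$ that lie in piece models.
\end{definition}

There are fewer than $\Omega$ many $e$-traces. If $d\s e$ then $a|d$ is a function of $a|e$, so the piece models form a directed family. The piece $X|\emptyset$ is in effect the set of labels occurring in $X$.

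Let $e_a=\{\otp(x_a\cap\lambda)\mid\lambda\in e,\ \lambda<\sup x_a\}$, a finite subset of $[\kappa_a,\Omega_{\kappa_a})$. For $b\prec a$, the traces $b|e$ and $\pi_a^{-1}(b)|e_a$ determine each other, by a rule that depends only on $a|e$. Hence, for $\gamma\in C(X)$, the piece models of $X$ are cofinal with the models generated by a piece of $X_\gamma$ and a piece of $X^{>\gamma}$. It follows that
\begin{equation}\label{eq:small}
\cS(X)\cap\cP((V_{\Omega_\gamma})^V)=\cS(X_\gamma).
\end{equation}
Indeed, a set on the left lies in $V[X_\gamma]$ by (R3), and in $V[Y][X^{>\gamma}]$ for some piece $Y$ of $X_\gamma$. By mutual genericity it lies in $V[Y]$.

\begin{definition}
Let $X$ and $X'$ be generic for two labels at $\beta$, and suppose that $X|\emptyset=X'|\emptyset$. Write $X_\beta=X$. They \emph{agree} at a limit point $\gamma\leq\beta$ of $C(X)$ if, for each $\lambda\in[\gamma,\Omega_\gamma)$, the pieces $X_\gamma|\{\lambda\}$ and $X'_\gamma|\{\lambda\}$ share a final segment. They are \emph{similar} if they agree at all limit points $\gamma<\beta$. They are \emph{equivalent} if they are generic for the same label and agree at all limit points $\gamma\leq\beta$.
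\end{definition}

If $X$ and $X'$ are similar, then $X_\gamma$ and $X'_\gamma$ are equivalent for every point $\gamma$. If they are equivalent, then each piece of one lies in a piece model of the other, so $\cS(X)=\cS(X')$. This follows by induction on $\beta$: cut both at the last point, or at a point beyond which the pieces in question coincide.

\subsection{Patching}
Say that $b|e$ is \emph{below} $a|e$ if $x_b\cap\lambda_e(b)\s x_a$, $\lambda_e(b)\leq\lambda_e(a)$ and $\Omega_{\kappa_b}<\kappa_a$. This holds whenever $b\prec a$.

\begin{definition}
A condition $(s,A)$ is \emph{$e$-good} if:
\begin{enumerate}
\item $A_a\in F_a$ for all $a\in A$;
\item whenever $a,b\in A$ and $b|e$ is below $a|e$, there is $b'\in A$ with $b'\prec a$ and $b'|e=b|e$.
\end{enumerate}
A set $S$ of $e$-traces \emph{obeys} $(s,A)$ if $s|e\s S\s(s\cup A)|e$.
\end{definition}

If $p$ is $e$-good, then each $p_a$ is $e_a$-good.

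\begin{lemma}\label{lem:good}
Every condition has an $e$-good $\leq^*$-extension.
\end{lemma}
\begin{proof}
Clause (2) is trivial for elements of different blocks, so we treat each block separately. If its filter is improper, empty it. Otherwise, by recursion on $\kappa_a$, keep $a$ if (1) and (2) hold at $a$ for the set of elements kept so far. We check by induction on $\xi$ that the set kept lies in each ultrafilter $U_\xi$ generating the filter. Clause (1) holds almost everywhere by \eqref{eq:coh}. If (2) failed almost everywhere, by normality it would fail for one fixed trace $b|e$. But almost every $a$ is above $b$.
\end{proof}

\begin{lemma}[Patching]\label{lem:patch}
Let $X$ be $v$-generic, and suppose that $X|e$ obeys an $e$-good condition $p$. Then some $X'$ equivalent to $X$ satisfies $p$ and has $X'|e=X|e$.
\end{lemma}
\begin{proof}
We argue by induction on $\beta$. Let $p=(s,A)$. If $X=\emptyset$, take $X'=X$. If $X$ has a last element $b$, choose $b'\in s\cup A$ with $b'|e=b|e$. Otherwise choose $b\in X$ above $s$ such that $b$ and all later elements of $X$ are in $A$, and put $b'=b$.

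By goodness, $X_b|e_b$ obeys $p_{b'}$. The induction hypothesis gives $Y$ equivalent to $X_b$, with the same $e_b$-piece, satisfying $p_{b'}$. By (R4), $X'=\pi_{b'}[Y]\cup\{b'\}\cup X^{>\kappa_b}$ is as required.
\end{proof}

Let $\dB_e$ be the complete subalgebra of $\mathrm{RO}(\dR_v)$ generated by the values of the statements ``$t\in\dot X|e$''. By Lemma~\ref{lem:patch}, which elements of $\dB_e$ lie above an $e$-good condition $(s,A)$ depends only on $(s|e,A|e)$. Hence
\begin{equation}\label{eq:size}
|\dB_e|<\Omega.
\end{equation}

\subsection{Dependent choice}
Let $\delta\leq\beta$ be inaccessible, let $\dK$ be a poset of size less than $\delta$, and let $K\s\dK$ be generic. In this subsection we only consider generics $X$ all of whose points are at least $\delta$. Put $\cM_e=V[K][X|e]$ and $\cM=\bigcup_e\cM_e$. A relation on $\cM$, defined in $V[K][X]$ from $K$ and $X$, is \emph{invariant} if it does not change when $X$ is replaced by an equivalent generic.

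\begin{lemma}\label{lem:def}
If $R$ is invariant, then its restriction to $\cM_e$ is a definable class of $\cM_e$.
\end{lemma}
\begin{proof}
Let $\tau$ be a $\dK\times\dB_e$-name. By Lemma~\ref{lem:patch}, $R$ holds of the value of $\tau$ if and only if $(k,p)\Vdash R(\tau)$ for some $k\in K$ and some $e$-good $p$ obeyed by $X|e$.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $R$ be invariant and let $\tau$ be a $\dK\times\dB_e$-name. Suppose that $p$ forces $\exists y\in\cM\,R(\tau,y)$. Then there are $q\leq^*p$ and $e'$ such that $q$ forces $\exists y\in\cM_{e'}\,R(\tau,y)$.
\end{lemma}
\begin{proof}
Below $p$, the generic is a finite tuple of generics for conditions with empty stems, one for each block. A piece of $X$ amounts to one piece of each. We fix these pieces one at a time, from the bottom up. At a given block, the lower blocks are added to $\dK$. By (R3), we may argue in the extension by the higher blocks, and afterwards decide the outcome by a $\leq^*$-extension of those blocks. So it suffices to prove the following, for $p=(\emptyset,A)$, $F$ proper and $|\dK|<\beta$.

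\smallskip
\noindent$(*)$ \emph{Let $\Psi$ be a property of the models $V[X|d]$, preserved under enlarging the model. Suppose that $\Psi$ does not change when $X$ is replaced by an equivalent generic that satisfies $p$ and has the same $e$-piece. If $p$ forces that some $V[X|d]$ has $\Psi$, then for some $\lambda$ a $\leq^*$-extension of $p$ forces that $V[X|\{\lambda\}]$ has $\Psi$.}
\smallskip

Here $\Psi$ may refer to $K$. We choose $\lambda<\Omega$ so large that (a) and (b) below hold.

(a) Let $k\in\dK$ and let $t$ be a finite set of $e$-traces. If there are $d$ and $r\leq p$, whose stem has trace $t$, such that $(k,r)$ forces $\Psi(V[X|d])$, then there are such $d$ and $r$ with $d\s\lambda$.

(b) Call a trace $t$ at the point $\gamma$ \emph{rich for $B$} if the set
\[\{\otp(x_b\cap\lambda)\mid b\in B,\ b|e=t\}\]
is unbounded in $\Omega_\gamma$. Then for every $B\in F$, the set of $a$ such that $a|e$ is rich for $B$ belongs to $F$.

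Clause (a) holds for large $\lambda$ by counting. For (b), consider the sets $E$ of traces whose preimage is $F$-positive, and for each fix a generating ultrafilter $U_E$ containing that preimage. Let $h$ be a function on $E$ with $h(a|e)<\Omega_{\kappa_a}$. By normality there is $\alpha<\Omega$ such that $h(a|e)=\otp(x_a\cap\alpha)$ for $U_E$-almost all $a$. There are fewer than $\Omega$ pairs $(E,h)$, so we may take $\lambda$ above all these $\alpha$. If (b) failed for $B$, let $E$ be the set of traces that are not rich, and let $h$ give strict bounds. Then $\otp(x_a\cap\lambda)<h(a|e)$ for $U_E$-almost all $a$, a contradiction.

Suppose that $\lambda$ does not witness $(*)$. By the Prikry property, some $(k,(\emptyset,B))$ with $B\s A$ forces that $V[X|\{\lambda\}]$ lacks $\Psi$. We may assume that $\sup x_b>\lambda$ for $b\in B$. By the proof of Lemma~\ref{lem:good}, we may also assume that $B$ is $e$-good in the stronger sense that the $b'$ of clause (2) can be chosen with $\otp(x_{b'}\cap\lambda)=\otp(x_b\cap\lambda)$.

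Using (b), find an extension $(k',r_0)$ whose stem has rich traces and which forces $\Psi(V[X|d])$ for some $d$. By (a), there are $d\s\lambda$ and $r\leq p$ with the same stem trace such that $(k',r)$ forces $\Psi(V[X|d])$. Let $a_0\prec\dots\prec a_m$ be the stem of $r$. By richness and goodness we can choose, from the top down, $b_0\prec\dots\prec b_m$ in $B$ with
\[b_i|e=a_i|e\quad\text{and}\quad d_{a_i}\s\otp(x_{b_i}\cap\lambda).\]
Let $r'$ be the weakest extension of $(\emptyset,B)$ with this stem.

For each $i$, take a $w_{a_i}$-generic contained in the pullbacks of the $i$th blocks of both $r$ and $r'$. Take also a $v$-generic contained in both top blocks, and let $k'\in K$. Gluing along the $a_i$ gives $X$ satisfying $r$. Gluing along the $b_i$ gives $X'$ satisfying $r'$. They are equivalent, $X|e=X'|e$, and $X|d\in V[X'|\{\lambda\}]$. So $V[X'|\{\lambda\}]$ has $\Psi$, a contradiction.
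\end{proof}

\begin{theorem}\label{thm:DC}
Let $\mu<\delta$, let $R$ be invariant and let $z\in\cM$. Suppose that for every sequence $f\in\cM$ of length less than $\mu$ there is $y\in\cM$ with $R(z,f,y)$. Then there is a sequence $g\in\cM$ of length $\mu$ such that $R(z,g\rest i,g(i))$ for all $i<\mu$.
\end{theorem}
\begin{proof}
Let $q_0$ force the hypothesis, with $z$ named in $\cM_{e_0}$; we replace $\dK$ by a cone if necessary. We build in $V$ a $\leq^*$-decreasing sequence $\langle q_i\mid i\leq\mu\rangle$, sets $e_i$, and names for $g\rest i\in\cM_{e_i}$. At a successor step, Lemma~\ref{lem:witness} gives $q_{i+1}$ and $e_{i+1}\supseteq e_i$ such that a witness for $g\rest i$ lies in $\cM_{e_{i+1}}$. Let $g(i)$ be the witness with the least name, in a fixed well-ordering of enough names.

Let $i$ be a limit. For each $a$ in the stem, put $\lambda^a=\sup_{l<i}\lambda_{e_l}(a)$. This is below $\sup x_a$, whose cofinality is $\Omega_{\kappa_a}>\mu$. For the top block use the supremum of all the sets $e_l$, which is below $\Omega$. Let $e_i$ consist of these finitely many ordinals. Take a $\leq^*$-lower bound, and shrink each block so that $\sup x_b$ exceeds the corresponding ordinal for every $b$ in it. The resulting $q_i$ forces that $\langle X|e_l\mid l<i\rangle$ is computable from $X|e_i$. By Lemma~\ref{lem:def}, the recursion defining $g\rest i$ can then be carried out in $\cM_{e_i}$.

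Finally, $q_\mu$ forces the conclusion, and the theorem follows by density.
\end{proof}

\section{Changing the label at a point of countable cofinality}\label{sec:change}

The \emph{shadow} of a label $(\beta,F)$ is the filter
\[\sh(F)=\{Y\s V_\beta\mid\{a\mid w_a\in Y\}\in F\}.\]
In this section $v$ and $v'$ are labels at $\beta$ with the same shadow, and $\Omega=\Omega_\beta$. Our aim is to turn a $v$-generic into a $v'$-generic without changing $\cS(X)$.

\begin{lemma}\label{lem:labels}
Let $X$ be $v$-generic, and let $p'\in\dR_{v'}$ be $\emptyset$-good and obeyed by $X|\emptyset$. Then some $v'$-generic $X'$ satisfying $p'$ has $X'|\emptyset=X|\emptyset$.
\end{lemma}
\begin{proof}
Let $(s,A)\in\dR_v$ be $\emptyset$-good, and let $(t',B')\in\dR_{v'}$ be such that $t'|\emptyset$ obeys $(s,A)$. Then there is an $\emptyset$-good $(t,B)\leq(s,A)$ with $t|\emptyset=t'|\emptyset$ and $B|\emptyset\s B'|\emptyset$. To see this, choose $t$ from the top down by goodness, and then keep only those elements of $A$ whose labels occur in $B'$. The blocks remain large because corresponding stem elements have the same label and $v,v'$ have the same shadow. We say that $(t,B)$ \emph{mirrors} $(t',B')$. The same works with $v$ and $v'$ exchanged.

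We claim that each dense open $D\s\dR_{v'}$ contains an $\emptyset$-good $q'\leq p'$ obeyed by $X|\emptyset$. Suppose that an $\emptyset$-good $p$ satisfied by $X$ forces otherwise. We may assume that its stem contains elements with all the labels of the stem of $p'$. Mirror $p$ by some $r'\leq p'$. Extend $r'$ to an $\emptyset$-good $q'\in D$, and mirror $q'$ by some $q\leq p$. Then $q$ forces that $\dot X|\emptyset$ obeys $q'$, a contradiction.

Applying the claim repeatedly, we get a generic $X'$ generated by conditions obeyed by $X|\emptyset$. For each $\gamma<\beta$, densely many conditions either have a stem element at $\gamma$ or have no element at $\gamma$ at all. Hence $X'|\emptyset=X|\emptyset$.
\end{proof}

\begin{lemma}\label{lem:adjust}
Let $X$ be $v$-generic with $C(X)$ cofinal in $\beta$. Let $X'$ be $v'$-generic, satisfying $p'$, with $X'|\emptyset=X|\emptyset$. Suppose that, for cofinally many $a\in X'$, the piece $X'_a|e_a$ is also the $e_a$-piece of a generic equivalent to $X_{\kappa_a}$. Then some $v'$-generic $X''$ satisfying $p'$ is similar to $X$ and has $X''|e=X'|e$.
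\end{lemma}
\begin{proof}
Enumerate the dense open sets as $D_1,D_2,\dots$, and put $X^0=X'$ and $q_0=p'$. We build generics $X^n$ with $X^n|e=X'|e$, and decreasing conditions $q_n\in D_n$ satisfied by $X^n$. For $n\geq1$, writing $a_n$ for the last stem element of $q_n$, we arrange that $X^n_{a_n}$ is equivalent to $X_{\kappa_{a_n}}$, and that $X^{n+1}$ coincides with $X^n$ up to $a_n$.

Given $X^n$, choose an $e$-good $q_{n+1}\leq q_n$ in $D_{n+1}$, satisfied by $X^n$, whose last stem element $a=a_{n+1}$ sits at one of the points in the hypothesis. We choose these points increasing and cofinal in $\beta$. By Lemma~\ref{lem:patch}, there is $Y$ equivalent to $X_{\kappa_a}$, satisfying $(q_{n+1})_a$, with $Y|e_a=X^n_a|e_a$. Obtain $X^{n+1}$ from $X^n$ by replacing the elements strictly between $a_n$ and $a$ by those of $\pi_a[Y]$. For $n=0$, replace all elements below $a$. By (R4), $X^{n+1}$ is generic.

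The $q_n$ generate a generic $X''$ that coincides with $X^n$ up to $a_n$ for each $n\geq1$.
\end{proof}

Call $X$ \emph{countably cofinal} if $\beta$ has cofinality $\omega$ in a piece model. In that case $C(X)$ is cofinal in $\beta$. Moreover, every set in $V$ of size less than $\Omega$ is, in some piece model, a countable union of sets in $V$ of size less than $\beta$. Indeed, $\lambda=\bigcup_n(x_{a_n}\cap\lambda)$ for any cofinal sequence $\langle a_n\mid n<\omega\rangle$ from $X$ and any $\lambda<\Omega$.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $X$ and $X'$ be similar, countably cofinal generics for $v$ and $v'$ respectively, and let $X'$ satisfy $p'$. Let $\tau$ be a name in the algebra $\dB_e$ of $v'$ whose value $y$ under $X'|e$ belongs to $\cS(X)$. Then there is a $v'$-generic $X''$, similar to $X$ and satisfying $p'$, such that $X''|e\in\cS(X)$ and the value of $\tau$ under $X''|e$ is $y$.
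\end{lemma}
\begin{proof}
Write $\dB=\dB_e$. By \eqref{eq:size}, a piece model of $X$ contains a sequence $\langle z_n\mid n<\omega\rangle$ of sets in $V$ of size less than $\beta$ whose union is the set of maximal antichains of $\dB$ in $V$. We may take it to contain also $y$ and an increasing cofinal sequence $\langle\gamma_n\mid n<\omega\rangle$ from $C(X)$.

Let $T$ be the tree of finite sequences $\langle(g_n,m_n,S_n)\mid n<k\rangle$, lying in piece models of $X$, such that:
\begin{enumerate}
\item $g_n\s\dB$ and $m_n\colon z_n\to\omega$, and if $D\in z_n$ and $m=m_n(D)<k$ then $g_m$ meets $D$.
\item $S_n$ is a set of $e$-traces with a last element $a|e$, where $w_a$ is the label of $X$ at $\gamma_n$. The rest of $S_n$ corresponds, via $a|e$, to the $e_a$-piece of some generic equivalent to $X_{\gamma_n}$.
\item Every finite meet from $\bigcup_{n<k}g_n$ is compatible with $p'$. No such meet decides the membership of an element in $\tau$ differently from $y$. No such meet decides the membership of a trace at a point $\leq\gamma_n$ in the $e$-piece differently from $S_n$.
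\end{enumerate}
This tree is invariant under equivalence, with parameters in a piece model.

We first show that $T$ has a branch in an outer model. Let $g$ be the generic filter on $\dB$ given by $X'$. In a piece model of $X'$, write $\dB=\bigcup_n y_n$ with $y_n\in V$ of size less than $\beta$. Let $g_n=g\cap y_n$, and let $m_n(D)$ be the least $m$ such that $g_m$ meets $D$. Let $S_n$ be the part of $X'|e$ up to $\gamma_n$. Via bijections in $V$, each of these objects is coded by a bounded subset of $\beta$ in $\cS(X')$. By \eqref{eq:small} and similarity, each of them lies in a piece model of $X$. So they form a branch.

Hence the nodes of $T$ without a rank form a nonempty invariant subtree with no terminal nodes. By Theorem~\ref{thm:DC}, with $\mu=\omega$ and trivial $\dK$, some branch of $T$ lies in a piece model of $X$. By (1) and (3), its sets $g_n$ generate a $V$-generic filter on $\dB$ compatible with $p'$. This filter gives $\tau$ the value $y$, and the associated piece is $S=\bigcup_nS_n\in\cS(X)$. Extend the filter to a $v'$-generic satisfying $p'$. By (2), Lemma~\ref{lem:adjust} applies to this generic and gives $X''$.
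\end{proof}

\begin{theorem}\label{thm:change}
Let $v$ and $v'$ be labels at $\beta$ with the same shadow, and let $X$ be a countably cofinal $v$-generic. Let $p'\in\dR_{v'}$ be $\emptyset$-good and obeyed by $X|\emptyset$, and suppose that $p'$ forces the generic to be countably cofinal. Then some $v'$-generic $X^*$ satisfying $p'$ is similar to $X$ and has $\cS(X^*)=\cS(X)$.
\end{theorem}
\begin{proof}
Enumerate the dense open subsets of $\dR_{v'}$ as $D_k$ and the finite subsets of $[\beta,\Omega)$ as $d_k$, for $k<\omega$. We build decreasing conditions $p'_k$, increasing sets $e_k$, and sets $S_k\in\cS(X)$ such that:
\begin{enumerate}
\item[$(\dagger)$] some $v'$-generic $X'$, similar to $X$ and satisfying $p'_k$, has $X'|e_k=S_k$.
\end{enumerate}
By Lemmas~\ref{lem:labels} and~\ref{lem:adjust}, we can start with $p'_0=p'$, $e_0=\emptyset$ and $S_0=X|\emptyset$.

At step $k$, choose $d\supseteq d_k$ and a name $\sigma$ whose value under $X|d$ is $S_k$. We claim that $(\dagger)$ has a witness $X'$ with $X|d\in\cS(X')$. If not, let $p$ be a condition satisfied by $X$ which forces that there is no such witness, with $\sigma$ in place of $S_k$. Let $X'$ be any witness to $(\dagger)$. Apply Lemma~\ref{lem:absorb} with the roles of $X$ and $X'$ exchanged. It gives a $v$-generic $X^\circ$, similar to $X'$ and satisfying $p$, such that $X^\circ|d\in\cS(X')$ and $\sigma$ has the value $S_k$ under $X^\circ|d$. Then $X'$ is a witness of the forbidden kind for $X^\circ$. This proves the claim.

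Take $X'$ as in the claim. Choose $e_{k+1}\supseteq e_k\cup d_k$ with $X|d\in V[X'|e_{k+1}]$, and $p'_{k+1}\leq p'_k$ in $D_k$ satisfied by $X'$. Let $\tau$ name a code for a pair, whose first coordinate is the canonical name for the $e_k$-piece and whose second coordinate has the value $X|d$ under $X'|e_{k+1}$. Lemma~\ref{lem:absorb} gives $X''$, and we put $S_{k+1}=X''|e_{k+1}$. Then $(\dagger)$ holds at $k+1$, the $e_k$-piece computed from $S_{k+1}$ is $S_k$, and $X|d_k\in V[S_{k+1}]$.

Let $X^*$ be the generic generated by the $p'_k$. Membership of each trace in the $e_k$-piece is decided by some $p'_m$, so $X^*|e_k=S_k$ by $(\dagger)$. Therefore $\cS(X^*)=\cS(X)$.

For similarity, fix $a\in X^*$ and $\lambda\in[\kappa_a,\Omega_{\kappa_a})$. For large $k$, the element $a$ is in the stem of $p'_k$ and $\lambda\in(e_k)_a$. Then $X^*_a|\{\lambda\}$ is the same as for a witness to $(\dagger)$, which is similar to $X$.
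\end{proof}

\section{The club filter}\label{sec:club}

\begin{setup}
From now on GCH and $V=\mathrm{gHOD}$ hold, $\kappa$ is supercompact, and $\Omega=\Omega_\kappa$ exists.
\end{setup}

Let $j\colon V\to M$ be an $\eta$-supercompactness embedding for $\kappa$, with $\eta>\beth_\omega(\Omega)$. Define recursively, for all ordinals $\xi$,
\[F_\xi=\bigcap_{\zeta<\xi}U_\zeta,\qquad U_\xi=\{B\s O_\kappa\mid(j[\Omega],(\kappa,F_\xi))\in j(B)\}.\]
By induction, $(\kappa,F_\xi)$ is a label in $V$ and in $M$, and $U_\xi$ is a normal ultrafilter satisfying \eqref{eq:coh}. The decreasing sequence of filters reaches a final value $F$, and then
\begin{equation}\label{eq:repeat}
(j[\Omega],(\kappa,F))\in j(B)\quad\text{for all }B\in F.
\end{equation}
One and the same $F$ arises for arbitrarily large $\eta$. Fix such an $F$, put $u=(\kappa,F)$, and fix one $j$ that produces it, with its $U_\xi$ and $F_\xi$.

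\subsection{The intermediate model}
Let $X$ be generic for a label at $\beta$. Let $\cA(X)$ be the structure consisting of $\cS(X)$, $C(X)$, and the following data for each limit point $\gamma\leq\beta$ of $C(X)$ that has uncountable cofinality in all piece models:
\begin{itemize}
\item the label at $\gamma$;
\item for each $\lambda\in[\gamma,\Omega_\gamma)$, the \emph{$\lambda$-germ at $\gamma$}. This is the set of all $f\in\cS(X_\gamma)$ that consist of traces, at most one at each point, and share a final segment with $X_\gamma|\{\lambda\}$.
\end{itemize}
Nothing is recorded about the label or the germs at a point of countable cofinality. Equivalent generics give the same structure. Let
\[N(X)=V(\cA(X))\]
be the least inner model of ZF containing $V$ and $\cA(X)$.

Each element of $N(X)$ is definable in $N(X)$ from $\cA(X)$, an element of $V$ and a piece. By Lemma~\ref{lem:def}, each set of ordinals in $N(X)$ therefore lies in a piece model.

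We also need that $N(X)$ is computed locally. A subset $y$ of $V_\alpha^{N(X)}$ lies in $N(X)$ if and only if there are $e$ and a name $\dot y$ such that $y$ is the value of $\dot y$ under every generic $X'$ with $\cA(X')=\cA(X)$ and $X'|e=X|e$. The forward direction is the definability just noted. For the converse, such a $y$ is definable in a collapse extension of $N(X)$ from parameters in $N(X)$. Consequently, if $V_\eta$ contains the forcing and satisfies a large enough fragment of ZFC, then $V_\eta[X]$ computes $N(X)\cap V_\eta[X]$ correctly.

\subsection{Indiscernibility}
Let $\rho$ be least such that $\sh(F_\rho)=\sh(F)$. Then $\sh(F_\xi)=\sh(F)$ exactly when $\xi\geq\rho$. Enumerate $\cP(V_\kappa)$ as $\langle Y_i\mid i<\kappa^+\rangle$, and let $Z$ be the set of $a\in O_\kappa$ such that $\sup x_a>\kappa^+$ and
\[\sh(F_a)=\{Y_i\cap V_{\kappa_a}\mid i\in x_a\cap\kappa^+,\ Y_i\in\sh(F)\}.\]
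Then $Z\in U_\xi$ if and only if $\xi\geq\rho$. Membership in $Z$ depends only on the trace $a|\{\kappa^+\}$. Write $Z^c=O_\kappa\setminus Z$.

\begin{lemma}\label{lem:Z}\hfill
\begin{enumerate}
\item If $X$ is $u$-generic, then $D=\{\kappa_a\mid a\in X\cap Z\}$ lies in a piece model, and a final segment of $D$ is closed and unbounded in $\kappa$.
\item Every generic for the label $(\kappa,F_{\rho+1})$ is countably cofinal.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi\leq\rho$ we have $Z^c\in F_\xi$, so $(Z^c)_a\in F_a$ for $U_\xi$-almost all $a$. By (R1), such an $a$ is not a limit of elements of $Z$ in a generic.

In (1), it follows that for $F$-almost all $a\in X$, either $a\in Z$ or $\kappa_a$ is not a limit of $D$. Since $C(X)$ is closed and $Z$ is $F$-positive, the claim follows. In (2), $Z$ is positive, but from some point on no element of the generic is a limit of elements of $Z$. So a final segment of those elements is a cofinal $\omega$-sequence.
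\end{proof}

\begin{theorem}\label{thm:club}
Let $X$ be $u$-generic, and let $I\s\kappa$ be definable in $N(X)$ from $\cA(X)$ and elements of $V$. Then, on a final segment of $D$, the points that have cofinality $\omega$ in $N(X)$ are either all in $I$ or all outside $I$.
\end{theorem}
\begin{proof}
Let $\dot I$ be the name given by the definition, and let $p=(s,A)$ be any condition. We find $q\leq^*p$ forcing the conclusion.

Put $U=U_{\rho+1}$. By Lemma~\ref{lem:Z}(2), for $U$-almost all $a'$ every $w_{a'}$-generic is countably cofinal. For these $a'$, choose an $\emptyset$-good $p(a')\leq^*p^\frown a'$ deciding ``$\kappa_{a'}\in\dot I$''. Let $Y(a')\in\sh(F_{a'})$ be the set of labels in the block of $p(a')$ between $s$ and $a'$. There is a set $E\in U$ on which:
\begin{itemize}
\item the decision is constant;
\item the blocks of $p(a')$ below the last element of $s$ are constant;
\item $Y(a')=Y\cap V_{\kappa_{a'}}$, for a fixed set $Y$.
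\end{itemize}
Here $Y\in\sh(F_{\rho+1})=\sh(F)$.

For each pair $(\gamma,\sigma)$ of the form $(\kappa_{a'},\sh(F_{a'}))$ with $a'\in E$, choose such an element $a'=f(\gamma,\sigma)$. Let $A^*$ be the set of $a$ in the top block of $p$ such that:
\begin{enumerate}
\item $w_a\in Y$;
\item if $a\in Z$, then $(\kappa_a,\sh(F_a))\in\dom(f)$;
\item $a$ is in the top block of $p(f(\gamma,\sigma))$ whenever $(\gamma,\sigma)\in\dom(f)$ and $\Omega_\gamma<\kappa_a$.
\end{enumerate}
Then $A^*\in F$. For (3) this is normality. For (2), the case $\xi<\rho$ is trivial, and for $\xi\geq\rho$ we have $(\kappa,\sh(F_\xi))=(\kappa,\sh(F_{\rho+1}))\in j(\dom(f))$. Let $q\leq^*p$ have the constant lower blocks and the top block $A^*$.

Suppose that $X$ satisfies $q$. Let $a\in X\cap Z$ be above $s$, and suppose that $\beta=\kappa_a$ has cofinality $\omega$ in $N(X)$. By \eqref{eq:small}, $X_a$ is countably cofinal. By (2), $a'=f(\beta,\sh(F_a))$ is defined, and the labels $w_a$ and $w_{a'}$ have the same shadow. By (1), $X_a|\emptyset$ obeys $p(a')_{a'}$. Theorem~\ref{thm:change} gives a $w_{a'}$-generic $X'$, similar to $X_a$ and satisfying $p(a')_{a'}$, with $\cS(X')=\cS(X_a)$. By (3) and (R4),
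\[X^*=\pi_{a'}[X']\cup\{a'\}\cup X^{>\beta}\]
is a $u$-generic satisfying $p(a')$.

Now $\cS(X^*)=\cS(X)$ and $C(X^*)=C(X)$. The labels and germs of $X^*$ and $X$ are the same at every limit point other than $\beta$, and $\beta$ has countable cofinality. So $\cA(X^*)=\cA(X)$, and $\dot I$ has the same value under both generics. Hence ``$\beta\in I$'' has the constant truth value chosen above.
\end{proof}

\section{Restoring choice and preserving HOD-supercompactness}\label{sec:final}

Fix a $u$-generic $X$, and write $C=C(X)$, $\cA=\cA(X)$ and $N=N(X)$. For $\gamma\in C\cup\{\kappa\}$ put $\cA_\gamma=\cA(X_\gamma)$ and $N_\gamma=N(X_\gamma)$. For $\gamma\in C$, let $\gamma^*$ be the next point of $C$.

By \eqref{eq:small}, $\cA_\gamma$ is definable from $\cA$. Conversely, $\cA$ is definable from $\cA_\gamma$ and $X^{>\gamma}$, invariantly in $X^{>\gamma}$. Thus $N_\gamma\s N\s N_\gamma[X^{>\gamma}]$. By (R3) and mutual genericity, exactly as for \eqref{eq:small}, the models $N$ and $N_\gamma$ have the same sets of rank less than $\gamma^*$.

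Suppose that $\gamma\leq\kappa$ is a limit point of $C$ of uncountable cofinality in $N$, with label $w$. Let $y_\gamma$ be the set of conditions in $\dR_w$ that are satisfied by some generic $Y$ with $\cA(Y)=\cA_\gamma$. Using the well-ordering of $V$, we regard $y_\gamma$ as a set of ordinals. It is definable in $N_\gamma$ from $\cA_\gamma$. Conversely, if a set of ordinals is definable in $N_\gamma$ from $\cA_\gamma$ and elements of $V$, then an ordinal belongs to it if and only if some condition in $y_\gamma$ forces this. So
\begin{equation}\label{eq:y}
\text{the sets of ordinals so definable are exactly those in }V[y_\gamma].
\end{equation}

\subsection{The iteration}
Recall that in ZF an ordinal $\beta$ is \emph{strongly inaccessible} if no $V_\alpha$ with $\alpha<\beta$ maps cofinally into $\beta$. Working in $N$, define an iteration $\dQ$ indexed by $C\cup\{\kappa\}$. We take direct limits at the strongly inaccessible cardinals of $N$, and inverse limits elsewhere. Stage $\gamma$ has two steps, each computed in the current extension.
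\begin{enumerate}
\item Force with the injective well-ordered sequences of subsets of $\Omega_\gamma$, ordered by end-extension. This well-orders $\cP(\Omega_\gamma)$.
\item If $y_\gamma$ is defined, force with McAloon's Easton product of Cohen forcings \cite{McA} that codes $y_\gamma$ into the continuum function, starting at $(\Omega_\gamma^{+\omega+1})^V$.
\end{enumerate}
We use nice names throughout, and all the lower bounds that we need are unions. So no choice is involved in the usual factor lemma: strong inaccessibility provides the required bounds on supports. Compare \cite[Theorem~226]{Woo}. For $\gamma<\kappa$, the initial segment $\dQ_{\leq\gamma}$ has rank less than $\gamma^*$, and is the same in $N$ and in $N_\gamma$.

Let $H\s\dQ$ be generic over $V[X]$. Put $W_\gamma=N_\gamma[H_{\leq\gamma}]$ and $W=W_\kappa=N[H]$. Step (1) well-orders $\cS(X_\gamma)$, so from that step on the extension of $N_\gamma$ satisfies ZFC. It is then an intermediate model of a generic extension of $V$, and so is itself a generic extension of $V$. Counting names in $V[X_\gamma]$ shows that just after step (1) the poset involved has size less than $(\Omega_\gamma^{+\omega})^V$. So GCH holds where the coding takes place. In particular, $W$ is a set-generic extension of $V$, and for $\gamma<\kappa$ the model $W_\gamma$ is an extension of $V$ by a poset of size less than $\gamma^*$.

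\begin{lemma}\label{lem:Q}\hfill
\begin{enumerate}
\item Any two conditions in $\dQ$ have extensions with isomorphic cones.
\item $\dQ$ adds no $\omega$-sequences of ordinals to $N$.
\item For $\gamma\in C$, the models $W$ and $W_\gamma$ have the same sets of rank less than $\gamma^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Given two conditions for the first step of a stage, append to each the entries of the other that it lacks. The results have the same range, so their cones are canonically isomorphic. For the second step, extend each condition by the other outside its own domain. The results have the same domain, with the same consequence. The iterands depend only on the model in which they are computed and on parameters from $N$. So these canonical isomorphisms can be combined coordinate by coordinate, as in \cite{DF}.

(3). Write $W_\gamma=V[K]$, where $K$ is generic for a poset of size less than $\gamma^*$. Apply Theorem~\ref{thm:DC} to $K$ and $X^{>\gamma}$, with $\delta=\gamma^*$. The corresponding class $\cM$ is contained in $N[H_{\leq\gamma}]=W_\gamma(\cA)$. Each element of this model is definable there from $\cA$ and an element of $\cM$, and statements about this model are invariant. Working with such definitions as codes, we get that $N[H_{\leq\gamma}]$ satisfies $\DC_\mu$ for all $\mu<\gamma^*$.

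In that model, the rest of the iteration is closed under descending sequences of length less than $\gamma^*$. So it adds no sequences of such length. Also, $N[H_{\leq\gamma}]\s W_\gamma[X^{>\gamma}]$ has the same sets of rank less than $\gamma^*$ as $W_\gamma$, by (R3). Since $\gamma^*$ is inaccessible in $W_\gamma$, (3) follows.

(2). In the same way $N$ satisfies $\DC_\omega$, and $\dQ$ is countably closed.
\end{proof}

\subsection{Lifting the embeddings}

\begin{prop}\label{prop:lift}
For every $\lambda$ there are $\eta>\lambda$, $\bar\kappa\in C$, $\bar\eta<\bar\kappa^*$ and, in $W$, an elementary embedding $\pi\colon V^W_{\bar\eta}\to V^W_\eta$ with critical point $\bar\kappa$ such that $\pi(\bar\kappa)=\kappa$, $\pi(y_{\bar\kappa})=y_\kappa$ and $\lambda\in\mathrm{ran}(\pi)$.
\end{prop}
\begin{proof}
We argue by density in $\dR_u*\dot\dQ$. Fix a condition $(p,\dot h)$, and a large $\eta$ such that $V_\eta\prec_{\Sigma_n}V$ for a large $n$. Take a $|V_\eta|$-supercompactness embedding satisfying \eqref{eq:repeat}. Reflecting its restriction to $V_\eta$, we find in $V$ an elementary $\pi\colon V_{\bar\eta}\to V_\eta$, where $\bar\eta<\kappa$, with these properties. Its critical point $\bar\kappa$ is sent to $\kappa$. Its range contains $p$, $\dot h$, $\lambda$ and $F=\pi(\bar F)$. Finally,
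\[a=(\pi[\Omega_{\bar\kappa}],(\bar\kappa,\bar F))\in\pi(B)\quad\text{for all }B\in\bar F.\]
Note that $\pi$ agrees with $\pi_a$ on $O_{\bar\kappa}$. Let $q\leq^*p^\frown a$ be obtained by shrinking the top block to those $b\in\bigcap\pi[\bar F]$ with $\kappa_b>\bar\eta$. Suppose that $X$ satisfies $q$.

\smallskip
\emph{Step 1: lifting through the Radin forcing.} If $X_a$ satisfies $(t,B)$, then $\pi(t)\s X\s\pi(t)\cup\pi(B)$. So $\pi$ lifts to
\[\pi\colon V_{\bar\eta}[X_a]\to V_\eta[X],\qquad\pi(X_a)=X.\]
By (R3), its domain and its target have the same sets of rank at most $\bar\kappa$. So $\bar\kappa$ is inaccessible in $V[X_a]$, $\pi$ is the identity on sets of rank less than $\bar\kappa$, and $\kappa$ is inaccessible in $V[X]$. In particular $y_{\bar\kappa}$ and $y_\kappa$ are defined, and $\dQ$ takes direct limits at $\bar\kappa$ and $\kappa$. The models $N_{\bar\kappa}$ and $N$ are computed locally, and so is the well-ordering of $V$. Hence $\pi$ sends $\cA_{\bar\kappa}$, $y_{\bar\kappa}$ and $\dQ_{\leq\bar\kappa}$ to $\cA$, $y_\kappa$ and $\dQ$.

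\smallskip
\emph{Step 2: the restriction of $\pi$ to $N_{\bar\kappa}\cap V_{\bar\eta}[X_a]$ belongs to $N$.} Let $f$ be in the $\nu$-germ at $\bar\kappa$. By elementarity,
\[\pi(f)=\pi[f]\cup\{b|\{\pi(\nu)\}\mid b\in X,\ a\preceq b\}.\]
The right side is computed, uniformly in $f$ and $\nu$, from $\pi\rest V_{\bar\eta}$ and the single piece $X|\{\sup x_a\}$. The germs at $\bar\kappa$ are part of $\cA$. So the restriction of $\pi$ to their union belongs to $N$.

Every piece of $X_a$ lies in one of these germs. Thus every element of $N_{\bar\kappa}\cap V_{\bar\eta}[X_a]$ is definable in that structure from $\cA_{\bar\kappa}$, an element of $V_{\bar\eta}$ and a member of a germ. By elementarity, any such definition determines its image under $\pi$. This proves the claim of Step 2.

\smallskip
\emph{Step 3: the master condition.} Let $h$ be the value of $\dot h$, and write $h=\pi(\bar h)$ with $\bar h\in\dQ_{\leq\bar\kappa}$. Since $\pi$ fixes $\dQ_{<\bar\kappa}$ pointwise, the part of $h$ below $\kappa$ equals the part of $\bar h$ below $\bar\kappa$. Moreover, $\pi$ lifts through any generic for $\dQ_{<\kappa}$.

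Define $h^*$ to be $\bar h$ on the coordinates up to $\bar\kappa$, and trivial between $\bar\kappa$ and $\kappa$. At the first step of stage $\kappa$, let it name the union of the $\pi$-images of the conditions in the generic for the first step of stage $\bar\kappa$. These images form a chain, so their union is a condition, and below it $\pi$ lifts through this step. Define the second step in the same way. There the images form a directed set of size less than $\kappa$, so again their union is a condition. By Step 2, $h^*\in N$, and clearly $h^*\leq h$.

\smallskip
By density we may assume that $X$ satisfies $q$ and $h^*\in H$. Then $\pi$ lifts to a map $V_{\bar\eta}[X_a][H_{\leq\bar\kappa}]\to V_\eta[X][H]$. Let $z\in W_{\bar\kappa}$ be a set of ordinals of rank less than $\bar\eta$ that codes $\cA_{\bar\kappa}$ and $H_{\leq\bar\kappa}$. Then $W_{\bar\kappa}=V[z]$ and $W=V[\pi(z)]$. The restriction $\pi\colon V_{\bar\eta}[z]\to V_\eta[\pi(z)]$ is elementary. It is computed from $\pi\rest V_{\bar\eta}$, $z$ and $\pi(z)$, so it lies in $W$. By Lemma~\ref{lem:Q}(3), its domain is $V_{\bar\eta}^W$.
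\end{proof}

\begin{lemma}\label{lem:HOD}
$\HOD^W=V[y_\kappa]$. If $\bar\kappa$ is as in Proposition~\ref{prop:lift}, then $\HOD^W$ and $V[y_{\bar\kappa}]$ have the same sets of rank less than $\bar\kappa^*$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Q}(1), a set of ordinals that is ordinal definable in $W$ is definable in $N$ from $\cA$ and elements of $V$. By \eqref{eq:y}, it lies in $V[y_\kappa]$. Conversely, $V\s\HOD^W$ because $V=\mathrm{gHOD}$, and $y_\kappa$ is coded in the continuum function of $W$.

Since $y_{\bar\kappa}$ is definable from $\cA$, it lies in $V[y_\kappa]$. Now let $z\in V[y_\kappa]$ be a bounded subset of $\bar\kappa^*$, and fix a definition of $z$ in $N$ from $\cA$ and elements of $V$. By (R3), $z\in V[X_{\bar\kappa}]$. So some condition $r\in V$ satisfied by $X^{>\bar\kappa}$ forces over $V[X_{\bar\kappa}]$ that this definition yields $z$. The definition can be evaluated in $N_{\bar\kappa}[X^{>\bar\kappa}]$ from $\cA_{\bar\kappa}$ and $X^{>\bar\kappa}$, and by (R3) every generic over $N_{\bar\kappa}$ satisfying $r$ is generic over $V[X_{\bar\kappa}]$. So $z$ is definable in $N_{\bar\kappa}$ from $\cA_{\bar\kappa}$, $r$ and elements of $V$. By \eqref{eq:y}, $z\in V[y_{\bar\kappa}]$.
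\end{proof}

\begin{proof}[Proof of the Main Theorem]
After a preliminary class forcing we may assume the Setup of Section~\ref{sec:club}. We show that $W$ is as required.

(1). $W$ is a set-generic extension of $V$, and $V\s\HOD^W$. So for all large regular $\theta$, a partition in $V$ of the ordinals below $\theta$ of cofinality $\omega$ into $\theta$ stationary sets remains such a partition in $W$. Hence the HOD hypothesis holds.

(2). Work in $W$. Fix a strong limit $\lambda>\kappa$, and let $\pi$ be as in Proposition~\ref{prop:lift}, with $\lambda=\pi(\bar\lambda)$. By Lemma~\ref{lem:HOD}, $\pi(\HOD\cap V_\alpha)=\HOD\cap V_{\pi(\alpha)}$ for all $\alpha<\bar\eta$. We now follow Magidor's argument \cite{Mag}. Let $\bar U$ be the normal fine measure on $\cP_{\bar\kappa}(V_{\bar\lambda})$ derived from $\pi$. The factor map from its ultrapower is the identity on $V_{\bar\lambda}\cup\{V_{\bar\lambda}\}$. So
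\[j_{\bar U}(\HOD\cap V_{\bar\kappa})\cap V_{\bar\lambda}=\pi(\HOD\cap V_{\bar\kappa})\cap V_{\bar\lambda}=\HOD\cap V_{\bar\lambda}.\]
Applying $\pi$, the ultrapower $M$ by $\pi(\bar U)$ satisfies $\HOD^M\cap V_\lambda=\HOD\cap V_\lambda$. Thus $\kappa$ is $\HOD$-supercompact.

(3). An ordinal definable $I\s\kappa$ is definable in $N$ from $\cA$ and elements of $V$, by Lemma~\ref{lem:Q}(1). A final segment of $D$ is a club in $W$, by Lemma~\ref{lem:Z}. By Lemma~\ref{lem:Q}(2), the same ordinals have cofinality $\omega$ in $W$ as in $N$. So Theorem~\ref{thm:club} gives an $\omega$-club contained in or disjoint from $I$. In particular, $\kappa$ is $\omega$-strongly measurable in $\HOD$.

By (3) and Fodor's lemma, the $\omega$-club filter restricts to a normal measure on $\kappa$ in $\HOD$. So an $\omega$-club of cardinals below $\kappa$ are regular in $\HOD$. By Fact~\ref{fact:HOD}(2), no cardinal below $\kappa$ is strongly compact. By Fact~\ref{fact:HOD}(1), $\HOD$ is a weak extender model for the supercompactness of $\kappa$.
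\end{proof}

\begin{cor}
In the model of the Main Theorem, $\kappa$ carries a club of cardinals that are regular in $\HOD$. Moreover, unboundedly many measurable cardinals below $\kappa$ are $\omega$-strongly measurable in $\HOD$.
\end{cor}
\begin{proof}
Take the closure of an $\omega$-club of cardinals that are regular in $\HOD$. If one of the new points were singular in $\HOD$, it would carry a club of ordinals singular in $\HOD$, which is impossible. For the second claim, reflect clause (3) of the Main Theorem through a $\HOD$-supercompactness embedding.
\end{proof}

Lemma~\ref{lem:absorb} depends on countable cofinality in an essential way, and we do not know the answer to the following.

\begin{question}
Can the club filter on a supercompact cardinal, restricted to the ordinals of cofinality $\omega_1$, measure every ordinal definable set?
\end{question}

\begin{thebibliography}{CFM+18}

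\bibitem[BH23]{BH}
O.~Ben-Neria and Y.~Hayut, \emph{On $\omega$-strongly measurable cardinals}, Forum Math. Sigma 11 (2023), e19.

\bibitem[BLS26]{BLS}
D.~Blue, P.~Larson and G.~Sargsyan, \emph{The failure of square at all uncountable cardinals is weaker than a Woodin limit of Woodin cardinals}, arXiv:2602.13077.

\bibitem[BT09]{BT}
A.~D. Brooke-Taylor, \emph{Large cardinals and definable well-orders on the universe}, J. Symb. Log. 74 (2009), 641--654.

\bibitem[CFG15]{CFG}
J.~Cummings, S.~D. Friedman and M.~Golshani, \emph{Collapsing the cardinals of HOD}, J. Math. Log. 15 (2015), 1550007.

\bibitem[CFM+18]{AIM}
J.~Cummings, S.~D. Friedman, M.~Magidor, A.~Rinot and D.~Sinapova, \emph{Ordinal definable subsets of singular cardinals}, Israel J. Math. 226 (2018), 781--804.

\bibitem[DF08]{DF}
N.~Dobrinen and S.~D. Friedman, \emph{Homogeneous iteration and measure one covering relative to HOD}, Arch. Math. Logic 47 (2008), 711--718.

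\bibitem[DPT25]{DPT}
V.~Dimonte, A.~Poveda and S.~Thei, \emph{The Baire and perfect set properties at singular cardinals}, Israel J. Math., to appear.

\bibitem[FW91]{FW}
M.~Foreman and W.~H. Woodin, \emph{The generalized continuum hypothesis can fail everywhere}, Ann. of Math. 133 (1991), 1--35.

\bibitem[GM18]{GM}
M.~Gitik and C.~Merimovich, \emph{Some applications of supercompact extender based forcings to HOD}, J. Symb. Log. 83 (2018), 461--476.

\bibitem[Gol24]{Gol}
G.~Goldberg, \emph{Strongly compact cardinals and ordinal definability}, J. Math. Log. 24 (2024), 2250010.

\bibitem[GOP24]{GOP}
G.~Goldberg, J.~Osinski and A.~Poveda, \emph{On the optimality of the HOD dichotomy}, arXiv:2411.03558.

\bibitem[JKP26]{JKP}
H.~Jakob, E.~Kaplan and A.~Poveda, \emph{HOD-supercompactness and the optimality of Woodin's HOD dichotomy}, arXiv:2611.37205.

\bibitem[Mag71]{Mag}
M.~Magidor, \emph{On the role of supercompact and extendible cardinals in logic}, Israel J. Math. 10 (1971), 147--157.

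\bibitem[McA71]{McA}
K.~McAloon, \emph{Consistency results about ordinal definability}, Ann. Math. Logic 2 (1971), 449--467.

\bibitem[Woo10]{Woo}
W.~H. Woodin, \emph{Suitable extender models I}, J. Math. Log. 10 (2010), 101--339.

\end{thebibliography}
\end{document}
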